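\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Om}{\Omega_{\mathrm{ind}}}
\newcommand{\rand}{\mathrm{rand}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The shape of the feasible region]{A short proof for the shape of the feasible region of induced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The feasible region of a quantum graph $Q$ records which pairs of edge density and induced $Q$-density can be approached by large graphs. Liu, Mubayi, and Reiher proved that it always consists of the points lying between two continuous, almost everywhere differentiable functions.

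We give a short elementary proof of their theorem, in which edges are edited but no vertex is ever added or removed. The proof shows that both functions are in fact Lipschitz. For a single graph on $t$ vertices it gives the Lipschitz constant $\binom t2$, which cannot be improved in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Feasible regions}
Let $v(G)$ and $e(G)$ be the numbers of vertices and edges of a graph $G$, let $\overline G$ be its complement, and let $\rho(G)=e(G)/\binom{v(G)}2$ be its \emph{edge density}. For a further graph $F$ we write $\rho(F,G)$ for the proportion of the $v(F)$-element sets of vertices of $G$ that induce a copy of $F$. If $F_1,\dots,F_s$ are graphs and $\lambda_1,\dots,\lambda_s$ are real numbers, then the formal sum $Q=\sum_{j=1}^s\lambda_jF_j$ is called a \emph{quantum graph}, and we put
\[
	\rho(Q,G)=\sum_{j=1}^s\lambda_j\,\rho(F_j,G)\,.
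\]
The following concept is due to Liu, Mubayi, and Reiher~\cite{LMR}.

\begin{definition}[Feasible region]
Call a sequence $(G_n)_{n=1}^\infty$ of graphs \emph{$Q$-good} if $v(G_n)\to\infty$ and each of $\rho(G_n),\rho(F_1,G_n),\dots,\rho(F_s,G_n)$ converges. Such a sequence \emph{realizes} the limit of the points $\bigl(\rho(G_n),\rho(Q,G_n)\bigr)$. The points realized in this way form the \emph{feasible region} $\Om(Q)$.
\end{definition}

Its lower and upper boundary functions are given, for $x\in[0,1]$, by
\[
	i(Q,x)=\inf\{y\colon (x,y)\in\Om(Q)\}
	\quad\text{and}\quad
	I(Q,x)=\sup\{y\colon (x,y)\in\Om(Q)\}\,.
\]
They are rarely known explicitly. Already the formula for $i(K_3,x)$ is a deep theorem of Razborov~\cite{Ra08}, which was extended to $K_4$ by Nikiforov~\cite{Ni11} and to all cliques by Reiher~\cite{Re16}.

\subsection{General results}
The main general result of~\cite{LMR}, Theorem~1.2 there, describes all feasible regions at once.

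\begin{theorem}[Liu--Mubayi--Reiher~\cite{LMR}]\label{thm:LMR}
Let $Q$ be a quantum graph.
\begin{enumerate}
	\item[(a)] A point $(x,y)\in[0,1]\times\mathbb R$ lies in $\Om(Q)$ if and only if $i(Q,x)\le y\le I(Q,x)$.
	\item[(b)] Each of $i(Q,\cdot)$ and $I(Q,\cdot)$ is continuous on $[0,1]$ and has a derivative at almost every point.
\end{enumerate}
\end{theorem}

For example, Balogh, Lidick\'y, and Luo~\cite{BLL} rely on part~(b) when they show that $I(K_{2,2,1},\cdot)$ has at least two local maxima. If more densities are recorded simultaneously, then nowhere differentiable boundaries can occur, as shown by Hatami and Norin~\cite{HN19}.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:LMR}. Part~(b) becomes easier once it is strengthened as follows.

\begin{theorem}\label{thm:Lip}
Let $Q=\sum_{j=1}^s\lambda_jF_j$ be a quantum graph and set $L=\sum_{j=1}^s|\lambda_j|\binom{v(F_j)}2$. Then all $x,x'\in[0,1]$ satisfy
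\[
	|i(Q,x)-i(Q,x')|\le L|x-x'|
	\quad\text{and}\quad
	|I(Q,x)-I(Q,x')|\le L|x-x'|\,.
\]
\end{theorem}

The constant is optimal for $K_t^-$, the graph on $t$ vertices with exactly one non-edge.

\begin{proposition}\label{prop:sharp}
For $t\ge 3$ the least Lipschitz constant of $I(K_t^-,\cdot)$ is $\binom t2$.
\end{proposition}

\subsection{Earlier arguments}
The proof in~\cite[Section~2]{LMR}, which is related to work of Liu and Mubayi on hypergraphs~\cite{LM21}, first shows that $\Om(Q)$ is closed. For part~(a), two realizing sequences are brought to common vertex sets by a probabilistic argument and are then joined by changing one edge at a time. For part~(b), graphs are padded with isolated vertices. Separate estimates for the positive and the negative terms of $Q$ show that $(I(Q,x)+C)/x^\ell$ is monotone for suitable constants $C$ and $\ell$. Together with closedness this gives left-continuity, and right-continuity follows by taking complements.

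We keep two ideas of that proof: moving between two graphs in small steps, and deducing differentiability from monotonicity. The difference is that our vertex sets never change. In part~(b) we adjust the edge density by adding or deleting edges, which works in both directions and for coefficients of both signs. In part~(a) we compare a graph with the average over all graphs having the same vertex set and the same number of edges, so that one realizing sequence is enough. The closedness statement, the matching of vertex sets, the padding estimates, the one-sided limits, and the complementation all become unnecessary.

The one inequality we use, Lemma~\ref{lem:edit}, is folklore. It is a crude relative of the counting lemma (see~\cite[Chapter~10]{Lo12}), and its qualitative form is routinely used to adjust the number of edges of a graph, for instance in~\cite[Section~2]{BLL}. We have not found Theorem~\ref{thm:Lip} in the literature. Let us also mention that part~(a) can be obtained from convex combinations of graphons, a standard device (see~\cite{Sc26} for a recent application). That route rests on the theorem of Lov\'asz and Szegedy~\cite{LS06} that graphons are exactly the limits of graph sequences. We quote only the Bolzano--Weierstrass theorem and Lebesgue's theorem that a monotone real function on an interval is differentiable almost everywhere. Both are used in~\cite{LMR} as well.

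\subsection*{Organization}
Section~\ref{sec:proofs} contains the proofs of the three results stated above. In Section~\ref{sec:remarks} we comment on hypergraphs and pose a problem.

\section{Proofs of the general results}\label{sec:proofs}

Fix $Q=\sum_{j=1}^s\lambda_jF_j$ and let $L$ be as in Theorem~\ref{thm:Lip}. We only consider host graphs with at least $\max\{2,v(F_1),\dots,v(F_s)\}$ vertices.

By the Bolzano--Weierstrass theorem, every sequence of graphs whose orders tend to infinity has a $Q$-good subsequence. Applying this to graphs with $n$ vertices and $\lfloor x\binom n2\rfloor$ edges, we see that every $x\in[0,1]$ is the first coordinate of a point of $\Om(Q)$. Since $|\rho(Q,G)|\le\sum_j|\lambda_j|$, the numbers $i(Q,x)$ and $I(Q,x)$ are therefore finite.

\subsection{The boundary functions}

\begin{lemma}\label{lem:edit}
If two graphs $G$ and $H$ on the same set of $n$ vertices differ in $d$ pairs, then
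\[
	|\rho(Q,G)-\rho(Q,H)|\le Ld\Big/\binom n2\,.
\]
\end{lemma}

\begin{proof}
A uniformly random set $S$ of $v(F_j)$ vertices contains any given pair with probability $\binom{v(F_j)}2/\binom n2$. Unless $S$ contains one of the $d$ pairs, we have $G[S]=H[S]$. Hence $|\rho(F_j,G)-\rho(F_j,H)|\le d\binom{v(F_j)}2/\binom n2$. Now multiply by $|\lambda_j|$ and sum over~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lip} and Theorem~\ref{thm:LMR}(b)]
Let $(G_n)_{n=1}^\infty$ realize a point $(x,y)$, let $x'\in[0,1]$, and put $N_n=\binom{v(G_n)}2$. By only adding or only deleting edges, turn $G_n$ into a graph $G'_n$ with $\lfloor x'N_n\rfloor$ edges. This changes $(|x-x'|+o(1))N_n$ pairs. By Lemma~\ref{lem:edit}, a $Q$-good subsequence of $(G'_n)_{n=1}^\infty$ realizes a point $(x',y')$ with $|y-y'|\le L|x-x'|$. Thus
\[
	I(Q,x')\ge y-L|x-x'|
	\quad\text{and}\quad
	i(Q,x')\le y+L|x-x'|
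\]
whenever $(x,y)\in\Om(Q)$. Take the supremum over $y$ in the first inequality and the infimum in the second. As $x$ and $x'$ can be interchanged, Theorem~\ref{thm:Lip} follows.

In particular, both boundary functions are continuous. They become nondecreasing when $Lx$ is added, so by Lebesgue's theorem they are differentiable almost everywhere.
\end{proof}

\subsection{The points between the boundaries}
Let $a(n,m)$ be the average of $\rho(Q,H)$ over all graphs $H$ with $m$ edges on a fixed set of $n$ vertices. Following~\cite{LMR} we write
\[
	\rand(Q,x)=\sum_{j=1}^s\lambda_j\,\frac{v(F_j)!}{|\Aut(F_j)|}\,
	x^{e(F_j)}(1-x)^{e(\overline{F_j})}\,.
\]
The precise form of this polynomial is irrelevant. It only matters that the limit below depends on nothing but $Q$ and $x$.

\begin{fact}\label{fact:avg}
If $n\to\infty$ and $m/\binom n2\to x$, then $a(n,m)\to\rand(Q,x)$.
\end{fact}

\begin{proof}
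By linearity we may suppose that $Q$ is a single graph $F$, say with $k$ vertices, $e$ edges, and $f$ non-edges. Put $N=\binom n2$ and $(z)_r=z(z-1)\cdots(z-r+1)$. A given set of $k$ vertices carries $k!/|\Aut(F)|$ graphs isomorphic to $F$. For each of them, the proportion of the graphs $H$ that induce it is $(m)_e(N-m)_f/(N)_{e+f}$, and this tends to $x^e(1-x)^f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LMR}(a)]
The points of $\Om(Q)$ satisfy the two inequalities by definition. Conversely, let $i(Q,x)\le y\le I(Q,x)$. Replacing $Q$ and $y$ by $-Q$ and $-y$ affects neither this hypothesis nor the desired conclusion, so we may assume that
\[
	\rand(Q,x)\le y\le I(Q,x)\,.
\]

Let $\eps>0$. Some sequence realizes a point $(x,y')$ with $y'>y-\eps$. By Fact~\ref{fact:avg}, a sufficiently late member $G$ of this sequence, say with $n$ vertices and $m$ edges, satisfies
\[
	\rho(Q,G)>y-\eps
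	\quad\text{and}\quad
	a(n,m)<y+\eps\,,
\]
as well as $n>1/\eps$, $|\rho(G)-x|<\eps$, and $2L/\binom n2<\eps$. In particular, some graph $H$ with $m$ edges on the vertex set of $G$ has $\rho(Q,H)<y+\eps$.

Transform $G$ into $H$ by repeatedly exchanging an edge that is not in $H$ for a missing edge of $H$. Every step preserves the number of edges and, by Lemma~\ref{lem:edit}, changes $\rho(Q,\cdot)$ by less than $\eps$. As $\rho(Q,\cdot)$ starts above $y-\eps$ and ends below $y+\eps$, the first graph $G_\eps$ in this process with $\rho(Q,G_\eps)<y+\eps$ (possibly $G$ itself) satisfies
\[
	v(G_\eps)>1/\eps\,,\qquad
	|\rho(G_\eps)-x|<\eps\,,\qquad\text{and}\qquad
	|\rho(Q,G_\eps)-y|<\eps\,.
\]
Taking $\eps=1,\frac12,\frac13,\dots$ and passing to a $Q$-good subsequence, we realize $(x,y)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:LMR}.

\subsection{Almost complete graphs}

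\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By Theorem~\ref{thm:Lip} the constant $\binom t2$ is admissible. Comparing graphs of edge density $1-o(1)$ with complete graphs by means of Lemma~\ref{lem:edit}, we find $I(K_t^-,1)=0$. In a complete multipartite graph, $t$ vertices induce $K_t^-$ if and only if exactly one pair of them lies in a common class. So for $r\ge t$ the balanced complete $r$-partite graphs realize the point $\bigl(1-1/r,\binom t2(r)_{t-1}/r^t\bigr)$. Consequently,
\[
	\frac{I(K_t^-,1-1/r)-I(K_t^-,1)}{1/r}\ge\binom t2\frac{(r)_{t-1}}{r^{t-1}}\,,
\]
and the right side tends to $\binom t2$ as $r\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Hypergraphs}
The proofs of Theorems~\ref{thm:LMR} and~\ref{thm:Lip} do not depend on edges having two vertices. Replacing pairs by $r$-sets throughout, one obtains both results for linear combinations of induced densities of $r$-uniform hypergraphs, with $L=\sum_j|\lambda_j|\binom{v(F_j)}r$. The argument does not apply to the regions studied in~\cite{LM21}, where the first coordinate is the density of the shadow and forbidden subgraphs prevent us from adding edges freely.

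\subsection{A general question}
Razborov's formula~\cite{Ra08} shows that $i(K_3,\cdot)$ has a corner at $1-1/q$ for every integer $q\ge2$. So the exceptional null set in Theorem~\ref{thm:LMR}(b) can be infinite. We do not know how much larger it can be.

\begin{problem}
Is there a quantum graph $Q$ for which $I(Q,\cdot)$ fails to be differentiable at uncountably many points?
\end{problem}

\end{document}
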